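\documentclass{article}
\usepackage[left=2.5cm,right=2.5cm,top=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the mixing profile for Glauber dynamics of the discrete Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bristiel recently found the mixing profile of the heat-bath Glauber dynamics for the discrete Gaussian Free Field on a finite graph, started from a super-harmonic function of large energy $r$. We give a short proof of this theorem. It rests on one variance estimate, obtained by following the sum of the squared $\ell^2$ norm and the energy along the evolution. The proof also gives more: the initial condition need not be super-harmonic, and it suffices that $r$ be at least the number of sites and that $\lambda\log r\to0$, where $\lambda$ is the spectral gap of the Laplacian. In particular, it covers boxes of $\mathbb{Z}^d$ for every $d\geq1$.
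\end{abstract}

\section{Introduction}

The \textit{discrete Gaussian Free Field} (\textbf{DGFF}) is the basic model of a random surface over a graph. Its Glauber dynamics resamples the heights one at a time, and is a lattice counterpart of the stochastic heat equation. One would like to know how long this dynamics takes to reach equilibrium, and whether it does so abruptly, which is the \textit{cutoff phenomenon} of Aldous and Diaconis \cite{AD}.

For initial conditions with a prescribed bound on their height, cutoff was proved on the segment by Caputo, Labb\'e and Lacoin \cite{CLL}, and on two-dimensional boxes by Ganguly and Gheissari \cite{GG}. The latter observed that the field is Gaussian once the update times are known. They also pointed out the obstacle to using this for a sharp upper bound: the conditional mean is a random function, possibly rough, and one has to control its energy. Bristiel \cite{B} overcame this obstacle for super-harmonic initial conditions of prescribed energy, and obtained the full cutoff profile on a large class of graphs, including boxes of dimension $d\geq3$.

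The proof in \cite{B}, the only one we know of, represents the conditional mean and covariance by backward random walks. It bounds their entries by optional stopping, Poisson tail estimates and union bounds, and then converts these pointwise bounds into spectral ones, separately for the mean and for the covariance. Here we replace all these steps by a single second moment estimate, Proposition \ref{prop:var}, which comes from a scalar differential inequality. Applied to the initial condition it controls the mean, and summed over an orthonormal basis it controls the covariance. The only outside results we use are Pinsker's inequality and the formula for the relative entropy of two Gaussian vectors.

\subsection{Discrete Gaussian free field}\label{subsec:dgff}

The setting is that of \cite{B}. Consider a reversible Markov chain on a finite set $V\cup\partial V$, whose transition matrix has zero diagonal, and which can reach the boundary $\partial V$ from every site. Let $P$ and $\pi>0$ be the restrictions to $V$ of its transition matrix and of a reversible measure. The normalization of $\pi$ will play no role. The \textit{Laplacian} is $\Delta=I-P$ and the \textit{Green's function} is $g=\Delta^{-1}$. For $f,f'\in\R^V$, set
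\[
\langle f,f'\rangle_\pi=\sum_{x\in V}\pi(x)f(x)f'(x),\qquad \cE(f,f')=\langle f,\Delta f'\rangle_\pi .
\]
These are two scalar products, and $\Delta$ is self-adjoint for both. We write $\|f\|_\pi^2=\langle f,f\rangle_\pi$, and call $\cE(f)=\cE(f,f)$ the \textit{energy} of $f$. The \textit{spectral gap} is the smallest eigenvalue of $\Delta$,
\begin{equation}\label{eq:gap}
\lambda=\min_{f\neq0}\frac{\cE(f)}{\|f\|_\pi^2}>0 .
\end{equation}

\begin{defi}
The \textbf{DGFF} is the probability measure $\Gamma$ on $\R^V$ with density proportional to $e^{-\cE(f)/2}$. For $h\in\R^V$, we denote by $\cN(h,g)$ the law of $h+\gamma$, where $\gamma\sim\Gamma$.
\end{defi}

\subsection{Glauber dynamics}

The sites carry independent Poisson clocks of rate $1$. In the \textbf{Glauber dynamics} $(h_t)_{t\geq0}$, a ring at $x$ causes the height at $x$ to be resampled from $\Gamma$, conditionally on the other heights. We write $\nu\scrP_t$ for the law of $h_t$ when $h_0\sim\nu$.

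Let $\one_x$ be the indicator function of $x$. Since $\Delta(x,x)=1$, for every $c\in\R$ we have
\begin{equation}\label{eq:line}
\cE(f+c\one_x)=\cE(f)+\pi(x)\bigl(2c\,\Delta f(x)+c^2\bigr).
\end{equation}
Completing the square shows that an update at $x$ is the map
\begin{equation}\label{eq:update}
f\longmapsto Q_xf+\frac{Z}{\sqrt{\pi(x)}}\one_x,\qquad\text{where}\quad Q_xf=f-\Delta f(x)\one_x,
\end{equation}
and $Z$ is a fresh standard normal variable.

\paragraph{Connection to averaging dynamics.}
Without the noise, \eqref{eq:update} defines the \textit{asynchronous DeGroot dynamics}, also called the \textit{smoothing process}, here with zero boundary values. Our starting point comes from the literature on that process. The effect of an update on the $\ell^2$ norm and on the energy is computed by Banerjee and Burdzy \cite{BB} and by Elboim, Peres and Peretz \cite[Section 2]{EPP}. The latter also add a multiple of the energy to the squared spatial average to compensate its drift, a device close to our Lemma \ref{lem:drift}. For the related edge-averaging process, bounding the time integral of the energy by an $\ell^2$ norm goes back to Aldous and Lanoue \cite{AL}, and concentration around the heat flow on the torus was proved by Sau \cite{S}.

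\subsection{Mixing time}

Distances between laws are measured in \textit{total variation}, $\|\nu-\nu'\|_{TV}=\sup_A|\nu(A)-\nu'(A)|$.

\begin{defi}
For $r>0$ and $\varepsilon\in(0,1)$, the \textit{mixing time} from energy $r$ is
\[
\tmix^r(\varepsilon)=\sup_{\cE(h)=r}\inf\{t\geq0:\|\delta_h\scrP_t-\Gamma\|_{TV}\leq\varepsilon\}.
\]
A sequence of fields and energies exhibits \textit{cutoff} if $\tmix^r(1-\varepsilon)/\tmix^r(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.
\end{defi}

\section{Main result}

A function $h$ is \textit{super-harmonic} if $\Delta h\geq0$. The limiting profile is expressed with the error function $\erf(x)=\frac{1}{\sqrt\pi}\int_{-x}^xe^{-u^2}du$. We begin with the case of grids.

\begin{thm}\label{thm:grid}
Let $d\geq1$. Let $\Gamma_n$ be the DGFF associated with the simple random walk and the counting measure on the box of side length $n$, that is, on $\Lambda_n=\{1,\dots,n-1\}^d$ with its outer boundary in $\mathbb{Z}^d$. Suppose that $r_n\geq|\Lambda_n|$ and $\log r_n=o(n^2)$. For $s\in\R$, let
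\[
t_n=\frac{n^2}{\pi^2}\log r_n+\frac{2n^2s}{\pi^2}.
\]
Then
\[
\sup_{\cE(h)=r_n}\|\delta_h\scrP_{t_n}-\Gamma_n\|_{TV}\xrightarrow{n\to\infty}\erf\Bigl(\frac{e^{-s}}{2\sqrt2}\Bigr).
\]
The limit is the same if the supremum is restricted to super-harmonic functions.
\end{thm}

This is an instance of the following statement on general graphs.

\begin{thm}\label{thm:main}
Let $(\Gamma_n)$ be a sequence of DGFF as in Subsection \ref{subsec:dgff}, on sets $V_n$ with $|V_n|\to\infty$, with Green's functions $g_n$ and spectral gaps $\lambda_n$. Suppose that
\begin{equation}\label{eq:hyp}
r_n\geq|V_n|\qquad\text{and}\qquad\lambda_n\log r_n\to0 .
\end{equation}
Let $s_n\to s\in\R$ and
\[
t_n=\frac{1}{2\lambda_n}\log r_n+\frac{s_n}{\lambda_n}.
\]
Then
\[
\lim_{n\to\infty}\sup_{\cE(h)=r_n}\|\cN(h,g_n)\scrP_{t_n}-\Gamma_n\|_{TV}
=\lim_{n\to\infty}\sup_{\cE(h)=r_n}\|\delta_h\scrP_{t_n}-\Gamma_n\|_{TV}
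=\erf\Bigl(\frac{e^{-s}}{2\sqrt2}\Bigr).
\]
Both limits are the same if the suprema are restricted to super-harmonic functions.
\end{thm}

The distance to equilibrium is non-increasing in time. Hence $\tmix^{r_n}(\varepsilon)=\frac{1}{2\lambda_n}\log r_n+O(1/\lambda_n)$ for each $\varepsilon$, and there is cutoff, with or without the restriction to super-harmonic functions.

Theorem 2 of \cite{B} is the super-harmonic case of Theorem \ref{thm:main}, under the assumption
\[
\max(|V_n|,\pi_n(V_n))\leq r_n\ll\exp(1/\sqrt{\lambda_n}),
\]
together with $r_n\gg\log(1/\lambda_n)^2/\lambda_n$ for deterministic initial conditions. The displayed assumption implies \eqref{eq:hyp}, since it gives $\lambda_n\log r_n\leq1/\log r_n$ for large $n$. The additional one is not needed here.

\begin{remark}
We index the box as in \cite{GG}, so that its gap is $1-\cos(\pi/n)$, the value used in \cite{B}. If the box has $n$ interior sites per side, then $n$ should be replaced by $n+1$ in $t_n$. This replacement has no effect on the limit when $\log r_n=o(n)$.
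\end{remark}

\section{Properties of the Glauber dynamics}

We fix a DGFF and equip $\R^V$ with the scalar product $\cE$. \textbf{Adjoints, covariances, orthonormal bases and norms of operators all refer to this scalar product.} This includes the Frobenius norm $\|A\|_F=\sqrt{\tr(A^*A)}$. We write $\cN_\cE(m,\Sigma)$ for the Gaussian law with mean $m$ and covariance operator $\Sigma$. The point of this choice is that $\Gamma$ becomes the standard Gaussian measure:
\[
\Gamma=\cN_\cE(0,I),\qquad\cN(h,g)=\cN_\cE(h,I).
\]
This is the usual geometry for Gaussian Gibbs samplers, see for instance \cite{A}. The reduction in this section, which conditions on the clocks and separates the mean from the covariance, follows \cite{GG,B}. We include its proof.

\subsection{Decomposition}

Let $x_1,\dots,x_k$ be the successive sites updated up to time $t$, and set
\[
M_t=Q_{x_k}\cdots Q_{x_1},
\]
with $M_t=I$ if no clock has rung. This random operator determines the conditional law of the field.

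\begin{lem}\label{lem:decomp}
Conditionally on the clocks, the law of $h_t$ is $\cN_\cE(M_th,I)$ if $h_0\sim\cN(h,g)$, and it is $\cN_\cE(M_th,I-M_tM_t^*)$ if $h_0=h$.
\end{lem}

\begin{proof}
Fix the clocks. By \eqref{eq:update}, $h_t=M_th_0+\sigma_t$, where $\sigma_t$ is a linear function of the noise variables alone, hence a centered Gaussian vector. Each update preserves $\Gamma$, since it resamples a coordinate from its conditional law. So if $\gamma\sim\Gamma$ is independent of the noise, then $M_t\gamma+\sigma_t\sim\Gamma$. Taking $h_0=h+\gamma$ gives the first claim. Taking covariances gives $M_tM_t^*+\operatorname{Cov}(\sigma_t)=I$, which is the second.
\end{proof}

\subsection{Combining estimates on the mean and the covariance}

We need two standard facts about Gaussian measures.

\begin{lem}\label{lem:gauss}
Let $m,m'\in\R^V$, and let $A$ be self-adjoint with eigenvalues in $[0,1]$. Then
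\begin{align}
\|\cN_\cE(m,I)-\Gamma\|_{TV}&=\erf\Bigl(\frac{\sqrt{\cE(m)}}{2\sqrt2}\Bigr),\label{eq:erf}\\
\|\cN_\cE(m',I-A)-\cN_\cE(m,I)\|_{TV}&\leq\tfrac12\sqrt{\cE(m'-m)}+2\|A\|_F.\label{eq:pinsker}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:erf}, we may assume that $\rho=\sqrt{\cE(m)}>0$. The density of $\cN_\cE(m,I)$ exceeds that of $\Gamma$ exactly on the half-space $\{f:\cE(f,m)>\rho^2/2\}$. The distance is therefore $\p(Z>-\rho/2)-\p(Z>\rho/2)$ with $Z$ standard normal, as claimed.

The bound \eqref{eq:pinsker} is trivial if $\|A\|_F>1/2$. Otherwise the eigenvalues $\alpha_i$ of $A$ lie in $[0,1/2]$, where $-\alpha-\log(1-\alpha)\leq\alpha^2$. The relative entropy of the first law with respect to the second is then
\[
H=\tfrac12\cE(m'-m)+\tfrac12\sum_i\bigl(-\alpha_i-\log(1-\alpha_i)\bigr)\leq\tfrac12\cE(m'-m)+\tfrac12\|A\|_F^2 .
\]
By Pinsker's inequality, the total variation distance is at most $\sqrt{H/2}$.
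\end{proof}

We compare the dynamics with the equilibrium shifted by the heat flow $e^{-t\Delta}h$. Let $\nu$ be either $\delta_h$ or $\cN(h,g)$. By Lemma \ref{lem:decomp}, we can apply \eqref{eq:pinsker} conditionally on the clocks, with $A=M_tM_t^*$ or $A=0$ respectively. Averaging over the clocks, by convexity of the total variation distance and Jensen's inequality, gives in both cases
\begin{equation}\label{eq:comb}
\|\nu\scrP_t-\cN_\cE(e^{-t\Delta}h,I)\|_{TV}\leq\tfrac12\sqrt{\e\bigl[\cE(M_th-e^{-t\Delta}h)\bigr]}+2\,\e\|M_tM_t^*\|_F .
\end{equation}
The first term is bounded in Section \ref{sec:mean}, and the second in Section \ref{sec:cov}.

\section{Concentration of the mean process}\label{sec:mean}

Fix any $h\in\R^V$, and write $\mu_t=M_th$ and $m_t=e^{-t\Delta}h$. The process $(\mu_t)_{t\geq0}$ jumps from $f$ to $Q_xf$ at rate $1$, for each $x\in V$.

\subsection{A Lyapunov function}

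Along the heat flow, the squared norm $\|\cdot\|_\pi^2$ decreases at rate $2\cE$. Along $\mu_t$, each jump adds a quadratic correction. This correction is exactly the energy lost in the jump, so it disappears from the sum of the two quantities.

\begin{lem}\label{lem:drift}
The energy $\cE(\mu_t)$ is non-increasing in $t$. Moreover, $\e[\mu_t]=m_t$ and
\[
\frac{d}{dt}\e\bigl[\|\mu_t\|_\pi^2+\cE(\mu_t)\bigr]=-2\,\e[\cE(\mu_t)].
\]
\end{lem}

\begin{proof}
By \eqref{eq:line} with $c=-\Delta f(x)$, and by expanding a square,
\begin{align*}
\cE(Q_xf)-\cE(f)&=-\pi(x)(\Delta f(x))^2,\\
\|Q_xf\|_\pi^2-\|f\|_\pi^2&=\pi(x)(\Delta f(x))^2-2\pi(x)f(x)\Delta f(x).
\end{align*}
The first line gives the monotonicity. In particular $\mu_t$ stays in a compact set, so for every continuous function $F$,
\[
\frac{d}{dt}\e[F(\mu_t)]=\e\sum_{x\in V}\bigl(F(Q_x\mu_t)-F(\mu_t)\bigr).
\]
Since $\sum_x(Q_xf-f)=-\Delta f$, we get $\frac{d}{dt}\e[\mu_t]=-\Delta\e[\mu_t]$, so that $\e[\mu_t]=m_t$. For the last claim, add the two lines above and sum over $x$: the result is $-2\cE(f)$.
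\end{proof}

\subsection{Approximation by the heat flow}

\begin{pro}\label{prop:var}
Suppose that $2/\lambda\leq t\leq1/\lambda^2$, and set $\eta=4e^4\lambda\sqrt t$. Then for every $h\in\R^V$,
\[
\e\bigl[\cE(M_th-e^{-t\Delta}h)\bigr]\leq\eta\,e^{-2\lambda t}\cE(h).
\]
\end{pro}

We first bound the left-hand side on average over time. The monotonicity of the energy then turns this into a bound at time $t$.

\begin{proof}
By homogeneity, assume that $\cE(h)=1$. For $u\geq0$, set
\[
v(u)=\e\|\mu_u-m_u\|_\pi^2,\qquad w(u)=\e[\cE(\mu_u-m_u)],\qquad b(u)=\cE(m_u).
\]
We must bound $w(t)$. Since $\e[\mu_u]=m_u$, we have
\[
\e\|\mu_u\|_\pi^2=v(u)+\|m_u\|_\pi^2,\qquad\e[\cE(\mu_u)]=w(u)+b(u).
\]
Expanding $h$ in an orthonormal eigenbasis of $\Delta$ shows that $b$ is a convex combination of functions $u\mapsto e^{-2\ell u}$ with $\ell\geq\lambda$.

\medskip\noindent\textbf{Step 1: a differential inequality.}
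Let $U=v+w+b$. Lemma \ref{lem:drift} and the identity $\frac{d}{du}\|m_u\|_\pi^2=-2b(u)$ give
\begin{equation}\label{eq:ode}
U'=-2(w+b)+2b=-2w .
\end{equation}
Set $\kappa=2\lambda/(1+\lambda)$. By \eqref{eq:gap} we have $v\leq w/\lambda$, that is, $\kappa(v+w)\leq2w$. Hence $U'+\kappa U\leq\kappa b$. Since $b(u)\leq e^{-2\lambda u}\leq e^{-\kappa u}$, the derivative of $e^{\kappa u}U(u)$ is at most $\kappa$. As $U(0)=1$, we obtain
\begin{equation}\label{eq:U}
U(u)\leq(1+\kappa u)e^{-\kappa u}.
\end{equation}

\medskip\noindent\textbf{Step 2: averaging over a short interval.}
Let $t_-=t-\sqrt t$. The assumptions on $t$ give $t_-\geq1/\lambda$. Both $w+b$ and $b$ are non-increasing, the former by Lemma \ref{lem:drift}. So for every $u\in[t_-,t]$,
\[
w(t)\leq w(u)+b(t_-)-b(t).
\]
We average this over $u$. By \eqref{eq:ode}, $2\int_{t_-}^tw=U(t_-)-U(t)\leq U(t_-)$, and therefore
\[
w(t)\leq\frac{U(t_-)}{2\sqrt t}+b(t_-)-b(t).
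\]
For $u\geq t_-\geq1/\lambda$, the function $\ell\mapsto2\ell e^{-2\ell u}$ is decreasing on $[\lambda,\infty)$, so that $-b'(u)\leq2\lambda e^{-2\lambda u}\leq2\lambda e^{-\kappa t_-}$. Together with \eqref{eq:U} and $1+\kappa t_-\leq4\lambda t$, this yields
\[
w(t)\leq\Bigl(\frac{4\lambda t}{2\sqrt t}+2\lambda\sqrt t\Bigr)e^{-\kappa t_-}=4\lambda\sqrt t\,e^{-\kappa t_-}.
\]
Finally, $\kappa\geq2\lambda-2\lambda^2$ and $\lambda^2t\leq1$, so $\kappa t_-\geq2\lambda t-2\lambda\sqrt t-2\lambda^2t\geq2\lambda t-4$.
\end{proof}

\section{Estimate on the covariance and conclusion}\label{sec:cov}

Because Proposition \ref{prop:var} holds for every $h$, it also controls the covariance.

\begin{lem}\label{lem:cov}
With $t$ and $\eta$ as in Proposition \ref{prop:var},
\[
\e\|M_tM_t^*\|_F\leq2\bigl(\sqrt{|V|}+\eta|V|\bigr)e^{-2\lambda t}.
\]
\end{lem}

\begin{proof}
Write $M_t=e^{-t\Delta}+D$. Summing Proposition \ref{prop:var} over an orthonormal basis gives $\e\|D\|_F^2\leq\eta|V|e^{-2\lambda t}$. The operator $e^{-t\Delta}$ is self-adjoint, with operator norm $e^{-\lambda t}$. Expanding the product, we get
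\[
\|M_tM_t^*\|_F\leq\sqrt{|V|}\,e^{-2\lambda t}+2e^{-\lambda t}\|D\|_F+\|D\|_F^2\leq2\sqrt{|V|}\,e^{-2\lambda t}+2\|D\|_F^2 .
\]
It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We drop the index $n$, except from $s_n$. We have $\lambda t=\frac12\log r+s_n$, so \eqref{eq:hyp} gives $\lambda t\to\infty$ and $\lambda^2t\to0$. Thus Proposition \ref{prop:var} and Lemma \ref{lem:cov} apply for large $n$, and $\eta\to0$.

Let $\cE(h)=r$, and let $\nu$ be $\delta_h$ or $\cN(h,g)$. We insert the two estimates in \eqref{eq:comb}. Since $e^{-2\lambda t}=e^{-2s_n}/r$ and $|V|\leq r$,
\[
\|\nu\scrP_t-\cN_\cE(e^{-t\Delta}h,I)\|_{TV}\leq\tfrac12e^{-s_n}\sqrt\eta+4e^{-2s_n}\bigl(r^{-1/2}+\eta\bigr)\longrightarrow0 .
\]
By \eqref{eq:erf} and the triangle inequality, uniformly over $h$ of energy $r$,
\[
\|\nu\scrP_t-\Gamma\|_{TV}=\erf\Bigl(\frac{\sqrt{\cE(e^{-t\Delta}h)}}{2\sqrt2}\Bigr)+o(1).
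\]
Now $\cE(e^{-t\Delta}h)\leq e^{-2\lambda t}r=e^{-2s_n}$, with equality when $\Delta h=\lambda h$. This gives the two limits.

To handle the restricted suprema, it suffices to find such an eigenfunction which is super-harmonic. Let $\phi$ be a minimizer in \eqref{eq:gap}. The entries of $P$ are non-negative, so $\cE(|\phi|)\leq\cE(\phi)$, and $|\phi|$ is also a minimizer. Hence $\Delta|\phi|=\lambda|\phi|\geq0$, and we take for $h$ the positive multiple of $|\phi|$ with energy $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
The eigenfunctions of $\Delta$ on $\Lambda_n$ are the products $\prod_{i=1}^d\sin(\pi k_ix_i/n)$ with $1\leq k_i\leq n-1$, and the eigenvalues are $1-\frac1d\sum_i\cos(\pi k_i/n)$. Therefore
\[
\lambda_n=1-\cos\frac{\pi}{n}=\frac{\pi^2}{2n^2}\bigl(1+O(n^{-2})\bigr).
\]
Since $\log r_n=o(n^2)$, condition \eqref{eq:hyp} holds, and $s_n:=\lambda_nt_n-\frac12\log r_n=s+O(n^{-2}\log r_n)$ tends to $s$. Theorem \ref{thm:main} applies.
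\end{proof}

\end{document}
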